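\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Stochastic bifurcations: the spectral threshold of anomalous scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of the order parameter near a bifurcation driven by a multiplicative Gaussian noise of amplitude $\Delta$ and of arbitrary spectrum. We prove that each noise has a critical order $n_c$. For a nonlinearity of degree $m+1$, the moment of order $n\neq m$ scales linearly with the distance to threshold if both $n$ and $m$ exceed $n_c$, and does not if one of them is smaller. If the spectrum behaves as $K|\omega|$ at low frequency, then $n_c=\sqrt{2\pi/K}/\Delta$; a one-sided bound on the spectrum gives the corresponding bound on $n_c$. Hence all the moments are linear whenever the spectrum is much larger than $|\omega|$ near the origin, even if it vanishes there. The deterministic scaling holds if and only if the spectrum divided by $\omega^2$ is integrable. For short-range noise with power at zero frequency, we also prove that the amplitudes of the linear law converge.
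\end{abstract}

\maketitle

\section{Introduction}

Fluctuations of a control parameter can change the critical exponents of a bifurcation. The simplest example is an unstable mode whose growth rate is modulated by a white noise. The Fokker-Planck equation can then be solved \cite{graham}, and every moment of the amplitude is proportional to the distance $\epsilon$ from threshold. This law reflects on-off intermittency: the mode is almost extinct, except during bursts that fill a fraction of order $\epsilon$ of the time. For a general spectrum there is no closed evolution equation, and the known predictions rest on approximate closures \cite{apm} or on perturbation series \cite{luecke}.

Auma\^{\i}tre, Mallick and P\'etr\'elis \cite{amp,amp2} resummed the most divergent terms of the Poincar\'e-Lindstedt series for a Gaussian noise. They predicted the linear law when the spectrum is positive at zero frequency, and the deterministic law when it vanishes there as $\omega^2$. Their calculation is formal, and it sets aside the spectra that are not analytic at the origin. Other exponents were later found for particular non-Gaussian noises \cite{alexakis,vankan}, and fractional Gaussian noise was studied by scaling arguments and simulations \cite{wada}.

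The purpose of this work is to treat all Gaussian noises by a rigorous, non-perturbative method. We shall prove the two scaling laws predicted in \cite{amp}, and show that the boundary of the linear law is not set by the value of the spectrum at zero frequency. It lies at the Ohmic spectrum, proportional to $|\omega|$, where it depends on the noise amplitude and on the order of the moment. The method combines stationarity with the log-concavity of the exact solution as a function of the noise.

In section~\ref{sec:exact}, we define the model, state the results, characterize normal scaling and derive bounds valid for every spectrum. In section~\ref{sec:critical}, we construct the critical order, locate it, and compare with earlier work. The last section lists what remains open.

\section{Exact analysis of a noisy Hopf bifurcation}
\label{sec:exact}

We consider the positive solutions of
\begin{equation}
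\dot x=(\epsilon+\Delta\xi(t))\,x-x^{m+1},\qquad m>0,\quad \Delta>0,\quad 0<\epsilon\le1 ,
\label{eq:model}
\end{equation}
in the Stratonovich sense; the model of \cite{amp} has $m=2p$. The noise $\xi$ is stationary, centered and Gaussian, with correlation function $\mathcal D$ and power spectrum $\hat{\mathcal D}$. Its integral $B_t=\int_0^t\xi$ has variance
\begin{equation}
\sigma^2(t)=\frac2\pi\int_0^\infty\frac{1-\cos\omega t}{\omega^2}\,\hat{\mathcal D}(\omega)\,{\rm d}\omega .
\label{eq:sigma}
\end{equation}
We assume only that $B$ has continuous paths and that the spectrum, which may be a singular measure, has no atom at $\omega=0$. By the ergodic theorem, $B_t/t\to0$ almost surely and in mean square as $|t|\to\infty$.

The low frequencies are described by three numbers in $[0,\infty]$:
\begin{equation}
\Sigma^2=\frac1\pi\int_0^\infty\frac{\hat{\mathcal D}(\omega)}{\omega^2}\,{\rm d}\omega,\qquad
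K_-=\sup\{K:\ \hat{\mathcal D}(\omega)\ge K\omega\ \text{near }0^+\},\qquad
K_+=\frac\pi2\limsup_{t\to\infty}\frac{\sigma^2(t)}{\ln t}.
\end{equation}
The inequality that defines $K_-$ is one between measures. By (\ref{eq:sigma}), $K_+\le K$ if $\hat{\mathcal D}(\omega)\le K\omega$ near $0^+$, and $K_-=K_+=K$ if $\hat{\mathcal D}(\omega)/|\omega|\to K$.

We write $f\asymp g$ if $f/g$ stays between two positive constants for $0<\epsilon\le1$. Constants, denoted by $c$ and $C$, never depend on $\epsilon$. We shall prove the following results for the stationary moments of real order $n>0$.

\medskip\noindent{\bf (A)} {\it One has $\langle x^m\rangle=\epsilon$. There is a number $n_c\in[0,\infty]$, which depends only on $\Delta$ and on the spectrum, such that for $n\ne m$ the law
\begin{equation}
\langle x^n\rangle\asymp\epsilon
\end{equation}
holds if $\min(n,m)>n_c$ and fails if $\min(n,m)<n_c$.}

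\medskip\noindent{\bf (B)} {\it This critical order satisfies}
\begin{equation}
\frac{2\pi}{K_+}\ \le\ \Delta^2n_c^2\ \le\ \frac{2\pi}{K_-}.
\label{eq:main}
\end{equation}

\medskip\noindent{\bf (C)} {\it For $n\ne m$, the normal scaling $\langle x^n\rangle\asymp\epsilon^{n/m}$ holds if and only if $\Sigma<\infty$. If $K_+=0$, then $\langle x^n\rangle=\epsilon^{n/m+o(1)}$ as $\epsilon\to0$.}

\medskip\noindent{\bf (D)} {\it Suppose that $\hat{\mathcal D}(0)>0$, and that $\mathcal D$ is a multiple of $\delta(t)$, possibly zero, plus a function $\mathcal D_1$ with $\int(1+\sqrt{|t|})|\mathcal D_1(t)|{\rm d}t<\infty$. Then, for every $n$, the ratio $\langle x^n\rangle/\epsilon$ has a finite and positive limit as $\epsilon\to0$.}

\medskip
For a spectrum $\hat{\mathcal D}(\omega)\sim K|\omega|^a$ at the origin, with $0<K<\infty$, there are thus three cases.

(i) If $a>1$, the scaling is normal.

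(ii) If $a=1$, it is not normal, and the linear law sets in at $\min(n,m)=\sqrt{2\pi/K}/\Delta$.

(iii) If $-1<a<1$, all the moments are linear. This includes the spectra with $0<a<1$, which vanish at zero frequency.

\subsection{The stationary solution}

Let $V(t)=\epsilon t+\Delta B_t$. The variable $x^{-m}$ obeys a linear equation, with the stationary solution
\begin{equation}
x(t)^{-m}=m\int_{-\infty}^t e^{m(V(u)-V(t))}\,{\rm d}u .
\label{eq:solution}
\end{equation}
A solution started from a fixed positive value in the remote past converges to it. Jensen's inequality on $[-1,0]$ bounds both solutions at time $0$ by the log-normal variable $m^{-1/m}\exp(-\int_{-1}^0V)$. The moments of (\ref{eq:solution}) are therefore finite, and they are the long time limits of the moments of (\ref{eq:model}).

The function $mx^m$ solves (\ref{eq:model}) with exponent $1$ and parameters $m\epsilon$, $m\Delta$. In an argument that involves only one value of $m$, we may thus use {\it reduced units}, in which $m=\Delta=1$ and the spectrum is multiplied by $m^2\Delta^2$. In these units,
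\begin{equation}
x=\frac{e^{V}}{A}=\frac{\dot A}{A},\qquad A(t)=\int_{-\infty}^te^{V(u)}{\rm d}u,\qquad
\ln\frac{x(t)}{x(0)}=V(t)-\int_0^tx(u)\,{\rm d}u .
\label{eq:reduced}
\end{equation}
Divide the last identity by $t$ and let $t\to\infty$. The left side tends to zero in probability, and the ergodic theorem gives $\langle x\rangle=\epsilon$. In the original units, this is $\langle x^m\rangle=\epsilon$.

\subsection{High frequencies and normal scaling}
\label{sec:normal}

Split the noise into independent parts, $B=B'+B''$, where $B''$ has a finite parameter $\Sigma''$. Its variance is then at most $4\Sigma''^2$. Let $x'$ be the stationary solution driven by $B'$ alone. By (\ref{eq:solution}),
\[
x(0)^{-m}=x'(0)^{-m}\int_0^\infty w(u)\,e^{m\Delta B''_{-u}}\,{\rm d}u ,
\]
where $w$ is a probability density that depends only on $B'$. We raise this to the power $-n/m$ and average over $B''$. Jensen's inequality, applied either to this average or to $w$, gives
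\begin{equation}
e^{-2nm\Delta^2\Sigma''^2}\le\frac{\langle x^n\rangle}{\langle x'^n\rangle}\le e^{2n^2\Delta^2\Sigma''^2}.
\label{eq:highfreq}
\end{equation}
The frequencies above any fixed cut-off thus change the moments by bounded factors only. If $\Sigma<\infty$, we can take $B'=0$, and we obtain $\langle x^n\rangle\asymp\epsilon^{n/m}$.

For the converse, we use reduced units and a standard weak limit argument. The variables $h_\epsilon=\sqrt{x(0)/\epsilon}$ have norm $1$ in $L^2$. Let $h$ be a weak limit along a sequence $\epsilon\to0$, and let a superscript $(t)$ denote the translation of the noise by $t$. From (\ref{eq:reduced}),
\[
h_\epsilon^{(t)}=h_\epsilon\exp\Big[\tfrac12\Big(B_t+\epsilon t-\int_0^tx\Big)\Big],\qquad t>0 .
\]
Since $\langle\int_0^tx\rangle=\epsilon t$, the exponential converges to $e^{B_t/2}$ in $L^2$ by dominated convergence. Hence $h^{(t)}=he^{B_t/2}$.

Suppose that $P(h>0)=c>0$. Choose $r>1$ such that $P(h>0,\ |\ln h|>r)\le c/4$. Then $P(|B_t|\le4r)\ge c/2$ for all $t$, so that $\sigma$ is bounded. Averaging (\ref{eq:sigma}) over $t$ and using Fatou's lemma, we find $\Sigma<\infty$.

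If $\Sigma=\infty$, all the weak limits therefore vanish, and $\langle h_\epsilon\rangle\to0$. Thus $x^m/\epsilon$ tends to zero in probability while its mean is $1$. It follows that $\langle x^n\rangle/\epsilon^{n/m}$ tends to $0$ for $n<m$ and to infinity for $n>m$. This proves the first part of (C).

\subsection{Two convexity properties}

We shall use two inequalities for a Gaussian measure. The first is that of Pr\'ekopa and Leindler \cite{prekopa,borell}. If $0<\theta<1$ and three non-negative functionals satisfy $f(\theta B+(1-\theta)B')\ge f_1(B)^\theta f_2(B')^{1-\theta}$ for all paths $B,B'$, then $\langle f\rangle\ge\langle f_1\rangle^\theta\langle f_2\rangle^{1-\theta}$.

The second is that of Harg\'e \cite{harge}. Let $\nu$ be a probability law with a log-concave density with respect to a centered Gaussian law, and let $Y$ be a finite family of linear functionals. For every convex function $\Phi$,
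\begin{equation}
\big\langle\Phi(Y-\langle Y\rangle_\nu)\big\rangle_\nu\le\langle\Phi(Y)\rangle .
\label{eq:harge}
\end{equation}
The finite-dimensional statement suffices, because marginals preserve log-concavity. It extends to suprema over intervals by monotone convergence.

Let $L(n,m)=\ln(\langle x^n\rangle/\epsilon)$. By H\"older's inequality, $L$ is {\it convex in $n$}, and we know that $L(m,m)=0$. To study its dependence on $m$, put $W(u)=V(-u)$ and
\[
N_q(W)=q\ln\int_0^\infty e^{nW(u)/q}{\rm d}u\quad(q>0),\qquad N_0(W)=n\sup_{u\ge0}W(u),\qquad
\Psi_n(q)=\ln\langle e^{-N_q(W)}\rangle .
\]
For $q=\theta q_1+(1-\theta)q_2$, H\"older's inequality with exponents $q/(\theta q_1)$ and $q/((1-\theta)q_2)$ gives
\[
N_q(\theta W_1+(1-\theta)W_2)\le\theta N_{q_1}(W_1)+(1-\theta)N_{q_2}(W_2).
\]
By the Pr\'ekopa-Leindler inequality, $\Psi_n$ is concave on $[0,\infty)$. Moreover, equation (\ref{eq:solution}) reads
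\begin{equation}
\Psi_n(n/m)=\ln\langle x^n\rangle+\frac nm\ln m,\qquad\text{so that}\qquad\Psi_n(1)=\ln(n\epsilon).
\label{eq:psi}
\end{equation}
Thus, up to a term independent of $\epsilon$, $L$ is {\it concave in $1/m$}. This property turns lower bounds for one nonlinearity into upper bounds for another.

\subsection{Behaviour of the moments for an arbitrary spectrum}

Suppose first that the spectrum has a high frequency cut-off. Then $\xi$ is smooth, and $\Delta\xi$ has a finite standard deviation $s$. Let $R_t$ be the event that $V$ sets a record at time $t$, that is, $V(t)\ge V(u)$ for all $u\le t$. We claim that
\begin{equation}
P(R_0)\ge\frac{\epsilon}{\epsilon+6s}.
\label{eq:record}
\end{equation}
We may assume that $s>0$. The running maximum of $V$ has derivative $\dot V(t){\bf 1}_{R_t}$ almost everywhere, and it differs from $V$ by a stationary process. The argument that followed (\ref{eq:reduced}) gives $\langle\dot V(0){\bf 1}_{R_0}\rangle=\epsilon$.

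Let $\nu$ be the law of the noise conditioned on $R_0$. This event is convex, so (\ref{eq:harge}) applies to $\nu$. The function $b(t)=\langle\dot V(t)\rangle_\nu$ is continuous, and
\begin{equation}
b(0)=\frac{\epsilon}{P(R_0)},\qquad\lim_{T\to\infty}\frac1T\int_0^Tb(t)\,{\rm d}t=\epsilon .
\label{eq:b}
\end{equation}

Suppose that $b\ge4s$ on an interval $[0,\tau]$, and consider
\[
Q=\sup_{0\le u<\tau}\frac1{\tau-u}\Big|\int_u^\tau(\dot V-b)\Big| .
\]
For a stationary process, the supremum of the time averages has an $L^2$ norm at most twice that of the process \cite{krengel}. With (\ref{eq:harge}), this gives $\langle Q\rangle_\nu\le2s$, and hence $\nu(Q\le4s)\ge1/2$. When $R_0$ holds and $Q\le4s$, the event $R_\tau$ also holds. Since $P(R_\tau)=P(R_0)$, the event $R_0\cap R_\tau$ has probability at least $1/2$ given $R_0$, and also given $R_\tau$.

Under these two conditional laws, $\dot V(\tau)$ has the means $b(\tau)$ and $b(0)$. Its variance is at most $s^2$ under both, by (\ref{eq:harge}). Conditioning on an event of probability at least $1/2$ moves a mean by at most one standard deviation. Comparing both means with the mean given $R_0\cap R_\tau$, we obtain
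\[
|b(\tau)-b(0)|\le2s .
\]
If $b(0)>6s$, there can thus be no first time at which $b=4s$. Then $b(t)\ge b(0)-2s$ for all $t\ge0$, and (\ref{eq:b}) gives $b(0)\le\epsilon+2s$. In all cases $b(0)\le\epsilon+6s$, which is (\ref{eq:record}).

Now $\Psi_n(0)\ge\ln P(R_0)$. We compare the concave function $\Psi_n$ with its chord through $0$ and $1$, and use (\ref{eq:psi}). With $q=n/m$, this gives
\begin{equation}
\langle x^n\rangle\le q^q\,\epsilon\,(\epsilon+6s)^{q-1}\quad\text{if }q\ge1,\qquad
\langle x^n\rangle\ge q^q\,\epsilon\,(\epsilon+6s)^{q-1}\quad\text{if }q\le1 .
\end{equation}
The cut-off is removed by (\ref{eq:highfreq}). We have shown that, for every spectrum,
\begin{equation}
L(n,m)\le C\quad\text{if }n>m,\qquad L(n,m)\ge-C\quad\text{if }n<m .
\label{eq:universal}
\end{equation}

\section{Critical order, anomalous scaling and intermittency}
\label{sec:critical}

\subsection{Existence of the critical order}

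We call the exponent $m$ {\it intermittent} if $L(2m,m)$ is bounded below. In this subsection, all bounds are uniform in $\epsilon$. The two convexity properties and (\ref{eq:universal}) have three consequences.

(i) {\it For $n>m$, $L(n,m)$ is bounded if and only if $m$ is intermittent.} Suppose that $L(n_1,m)$ is bounded below for some $n_1>m$. Convexity at the orders $m<n_1<n$ extends this bound to $n>n_1$. For $m<n<n_1$, we use convexity at the orders $n<n_1<2n_1$ and the upper bound on $L(2n_1,m)$.

(ii) {\it If $m'$ is intermittent and $m'<n<m$, then $L(n,m)$ is bounded.} Indeed, $1/n$ lies between $1/m$ and $1/m'$. We have $L(n,n)=0$, and $L(n,m')$ is bounded by (i). Concavity bounds $L(n,m)$ above, and (\ref{eq:universal}) bounds it below.

(iii) {\it If $L(n,m)$ is bounded for some $n<m$, then every $m'$ with $n<m'\le m$ is intermittent.} For $m'<m$, the point $1/m$ lies between $1/(2m)$ and $1/m'$, and $L(n,2m)$ is bounded below. By concavity, $L(n,m')$ is bounded above; for $m'=m$ this is the hypothesis. Convexity at the orders $n<m'<2m'$ then bounds $L(2m',m')$ below.

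By (ii) and (iii), any exponent larger than an intermittent one is intermittent. We define $n_c$ as the infimum of the intermittent exponents, with $n_c=\infty$ if there is none. Result (A) follows from (i) when $n>m$, and from (ii) and (iii) when $n<m$.

\subsection{The noise seen from a burst}

We now work in reduced units. Let $\mu$ be the law of the noise weighted by $x(0)/\epsilon$. This is a probability law, and its density is log-concave by (\ref{eq:solution}). We introduce two random probability densities on $u>0$,
\begin{equation}
w_-(u)=\frac{e^{V(-u)}}{A(0)},\qquad w_+(u)=\frac{x(u)A(0)}{A(u)} .
\end{equation}
Translation by $u$ maps $x(0)w_-(u)=e^{V(0)+V(-u)}/A(0)^2$ to $x(0)w_+(u)$. Stationarity thus gives an exchange formula, of the type used in Palm calculus: for any functional $\Phi\ge0$,
\begin{equation}
\langle w_-(u)\,\Phi\rangle_\mu=\langle w_+(u)\,\Phi^{(u)}\rangle_\mu .
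\label{eq:exchange}
\end{equation}
In particular, $w_-$ and $w_+$ have the same mean $\rho(u)$ under $\mu$. Let $\lambda(T)=\int_T^\infty\rho$. We shall need three relations:
\begin{equation}
\rho(u)\le\frac{\langle x^2\rangle}{\epsilon},\qquad
\int_0^\infty u\rho(u)\,{\rm d}u=\frac1\epsilon,\qquad
\int_0^\infty\langle w_-(u)w_-(u+v)\rangle_\mu\,{\rm d}u=\frac{\rho(v)}2 .
\label{eq:rho}
\end{equation}
The first follows from $w_+(u)\le x(u)$ and the Cauchy-Schwarz inequality. For the second, a translation by $T$ gives $\epsilon\lambda(T)=\langle x(0)A(-T)/A(0)\rangle=\langle w_+(T)\rangle$, whose integral over $T$ is $1$. For the third, a translation by $u$ gives
\[
\epsilon\langle w_-(u)w_-(u+v)\rangle_\mu=\big\langle e^{V(0)+V(-v)}\,\dot A(u)/A(u)^3\big\rangle ,
\]
and $\int_0^\infty\dot A/A^3=1/(2A(0)^2)$.

We also note that
\begin{equation}
\frac{\delta\ln x(0)}{\delta B_{-u}}=-w_-(u).
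\label{eq:gradient}
\end{equation}
In sections~\ref{sec:below} and \ref{sec:amplitude}, we have $\sigma^2(t)\le C(1+|t|)$. At fixed $\epsilon$, the mean of $\int_T^\infty w_-$ then decays exponentially with $T$, so the gradients used there are square integrable.

\subsection{Anomalous scaling above the Ohmic threshold}

Suppose that $m^2\Delta^2K_->2\pi$. We shall prove that $m$ is intermittent. The idea is that under $\mu$ the origin is a pronounced maximum of one component of the noise, and that two times cannot each be higher than the other.

In reduced units, we can choose $K>2\pi$ and $\omega_0>0$ such that the spectrum exceeds $K\omega$ on $(0,\omega_0)$. We write $B$ as the sum of a process $X$, with spectrum $K\omega$ on this interval, and of an independent Gaussian remainder. Nothing will be assumed about the remainder. The density of $\mu$ is log-concave in the pair, and (\ref{eq:exchange}) holds for functionals of the pair. The process $X$ is smooth, and
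\[
\langle X_t^2\rangle=\kappa\ln(1+|t|)+O(1),\qquad\kappa=2K/\pi>4 .
\]

We first bound the mean of $X$ under $\mu$. For $u>0$ and $t$ of either sign,
\[
\langle X_tX_{-u}\rangle=\frac\kappa2\ln\frac{(1+|t|)(1+u)}{1+|t+u|}+O(1)\ \ge\ \frac\kappa2\ln\big(1+\min(|t|,u)\big)-C .
\]
Gaussian integration by parts and (\ref{eq:gradient}) therefore give, for $|t|\ge T\ge2$,
\begin{equation}
\langle X_t\rangle_\mu=-\int_0^\infty\rho(u)\langle X_tX_{-u}\rangle\,{\rm d}u\ \le\ -\frac\kappa2\lambda(T)\ln T+C .
\label{eq:mean}
\end{equation}

We next bound its fluctuations. Let $J$ be $[T,2T]$ or $[-2T,-T]$, and let $\bar X$ be the average of $X$ over $J$. For $t\in J$, the variance of $X_t-\bar X$ is
\[
\frac1T\int_J\langle X_{t-u}^2\rangle\,{\rm d}u-\frac1{2T^2}\int_J\!\int_J\langle X_{u-v}^2\rangle\,{\rm d}u\,{\rm d}v=\frac\kappa2\ln T+O(1).
\]
The maximum of $N$ centered Gaussian variables of variance at most $v$ has a mean at most $\sqrt{2v\ln N}$. We apply this to a grid of unit step in $J$. The largest oscillation of $X$ within a cell of the grid has a mean of order at most $\sqrt{\ln T}$. Since $\langle\bar X\rangle=0$, we obtain
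\[
\langle\sup\nolimits_JX\rangle\le(\sqrt\kappa+o(1))\ln T .
\]
Gaussian concentration \cite{bogachev} bounds $\langle e^{\theta\sup_JX}\rangle$ by $\exp(\theta\langle\sup_JX\rangle+\frac12\theta^2\sup_J\langle X_t^2\rangle)$ for $\theta>0$.

Since $\kappa>4$, we can fix $\delta$ with $2/\sqrt\kappa<\delta<1$. If $\lambda(T)\ge\delta$, then (\ref{eq:harge}) and (\ref{eq:mean}) give
\begin{equation}
\mu\big(\sup\nolimits_JX\ge0\big)\le e^{\theta\sup_J\langle X_t\rangle_\mu}\,\big\langle e^{\theta\sup_JX}\big\rangle
\le T^{-\theta(\kappa\delta/2-\sqrt\kappa)+\kappa\theta^2/2+o(1)}\le CT^{-\eta}
\label{eq:maximum}
\end{equation}
for a small fixed $\theta$ and some $\eta>0$. These estimates are uniform in $\epsilon$.

We now split $\rho(u)$ according to the sign of $X_{-u}$. Translation by $u$ maps $X_{-u}$ to $-X_u$, so that (\ref{eq:exchange}) gives
\[
\rho(u)=\langle w_-(u){\bf 1}_{X_{-u}\ge0}\rangle_\mu+\langle w_+(u){\bf 1}_{X_u>0}\rangle_\mu .
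\]
We integrate over $[T,2T]$ and use that $w_\pm$ have total mass $1$. By (\ref{eq:maximum}),
\[
\lambda(T)-\lambda(2T)\le2CT^{-\eta}\qquad\text{whenever }\lambda(T)\ge\delta .
\]
Summing over $T,2T,4T,\dots$ until $\lambda$ first drops below $\delta$, we find $\lambda(T)\le\delta+C'T^{-\eta}$ for all $T\ge2$. Hence there is a time $T_1$, independent of $\epsilon$, such that $\lambda(T_1)\le(1+\delta)/2$. The first relation in (\ref{eq:rho}) then yields
\begin{equation}
\frac{1-\delta}2\le\int_0^{T_1}\rho(u)\,{\rm d}u\le T_1\frac{\langle x^2\rangle}{\epsilon}.
\end{equation}
Thus $m$ is intermittent, which proves the upper bound in (\ref{eq:main}).

\subsection{Breakdown of the linear law below the Ohmic threshold}
\label{sec:below}

Suppose now that $m^2\Delta^2K_+<2\pi$. In reduced units, $\sigma^2(t)\le\kappa\ln(1+|t|)+C$ for some $\kappa<4$. The logarithmic Sobolev inequality \cite{gross} states that $\langle f\ln f\rangle\le\frac12\langle f\|\nabla\ln f\|^2\rangle$ when $f>0$ and $\langle f\rangle=1$, the norm being that of the Cameron-Martin space. We take $f=x(0)/\epsilon$. By (\ref{eq:gradient}),
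\[
\|\nabla\ln f\|^2=\iint w_-(u)w_-(v)\langle B_{-u}B_{-v}\rangle\,{\rm d}u\,{\rm d}v
=\int w_-\sigma^2-\frac12\iint w_-(u)w_-(v)\,\sigma^2(u-v)\,{\rm d}u\,{\rm d}v .
\]
By the third relation in (\ref{eq:rho}), the last double integral has the mean $\int\rho\sigma^2$ under $\mu$. The second relation and the concavity of the logarithm then give
\begin{equation}
\Big\langle\ln\frac x\epsilon\Big\rangle_\mu\le\frac14\int_0^\infty\rho(u)\sigma^2(u)\,{\rm d}u\le\frac\kappa4\ln\frac1\epsilon+C .
\end{equation}
For $q<1$, Jensen's inequality gives $\langle x^q\rangle=\epsilon\langle x^{q-1}\rangle_\mu\ge\epsilon\exp((q-1)\langle\ln x\rangle_\mu)$. In the original units, we obtain
\begin{equation}
\langle x^n\rangle\ge c\,\epsilon^{\,1-(1-n/m)(1-\kappa/4)}\qquad\text{for all }n<m .
\label{eq:below}
\end{equation}
None of these moments is linear, so $m\le n_c$ by (A). This proves the lower bound in (\ref{eq:main}).

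If $K_+=0$, then $\kappa$ is arbitrarily small for every $m$. For $n<m$, equation (\ref{eq:below}) and Jensen's bound $\langle x^n\rangle\le\epsilon^{n/m}$ give $\langle x^n\rangle=\epsilon^{n/m+o(1)}$. In particular, $\Psi_n(1/2)=(1/2+o(1))\ln\epsilon$. For $n>m$, the chord of $\Psi_n$ through $1/2$ and $1$ gives $\langle x^n\rangle\le\epsilon^{n/m+o(1)}$, while Jensen's inequality gives $\langle x^n\rangle\ge\epsilon^{n/m}$. This completes the proof of (C).

\subsection{Convergence of the amplitudes}
\label{sec:amplitude}

We assume the hypotheses of (D) and use reduced units. The spectrum is continuous and positive at the origin, so $K_-=\infty$ and $n_c=0$. Hence $\langle x^{q-1}\rangle_\mu=\langle x^q\rangle/\epsilon$ is bounded for every $q>0$, and so is $\langle|\ln x|\rangle_\mu$. Let $f$ be smooth, with compact support in $(0,\infty)$. We shall compare $\langle f(x)\rangle_\mu$ with an average computed at $\epsilon=0$.

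For a continuous path $U$ on $[0,T]$ and for $\theta>0$, define
\[
I(t)=\ln\Big(1+\int_0^te^U\Big),\qquad z=\dot I,\qquad
F(U)=\theta\int_0^Tzf(z)e^{-\theta I}{\rm d}t,\qquad G(U)=e^{-\theta I(T)} .
\]
Replace $U$ by $U+k$, and denote the new function $z$ by $z'$. The difference $d=\ln(z'/z)$ satisfies $\dot d=\dot k-(z'-z)$, and $z'-z$ has the sign of $d$. Integrating the derivative of $|d|$, we obtain
\[
\int_0^T|z'-z|\,{\rm d}t\le\|k\|_1,\qquad\text{where }\|k\|_1=|k(0)|+\int_0^T|\dot k| .
\]
The function $zf(z)$ is Lipschitz, and $\theta\int ze^{-\theta I}\le1$. It follows that, for $\Phi=F$ or $G$,
\begin{equation}
|\Phi(U+k)-\Phi(U)|\le C\theta\|k\|_1 ,
\label{eq:lipschitz}
\end{equation}
where $C$ depends only on $f$.

For the path $U(t)=B_t+\ln x(0)+\epsilon t$, we have $z(t)=x(t)$ and $e^{-I(t)}=A(0)/A(t)$. Moreover, a translation by $-t$ gives
\[
\Big\langle\theta\int_0^\infty xf(x)e^{-\theta I}{\rm d}t\Big\rangle_\mu
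=\Big\langle f(x(0))\ \theta\int_0^\infty x(-t)\Big(\frac{A(-t)}{A(0)}\Big)^{\theta}{\rm d}t\Big\rangle_\mu=\langle f(x)\rangle_\mu .
\]
The part $t>T$ of the first integral contributes at most $\sup|f|\,\langle G(U)\rangle_\mu$. By (\ref{eq:lipschitz}), replacing $U$ by $B$ in $F$ and $G$ costs at most $C\theta(1+\epsilon T)$ on average.

It remains to remove the weight $x(0)/\epsilon$. We use the Gaussian covariance identity \cite{houdre}
\[
{\rm Cov}(x(0),\Phi(B))=\int_0^1\big\langle\partial_k\Phi\big(\alpha B+\sqrt{1-\alpha^2}\,\tilde B\big)\big\rangle\,{\rm d}\alpha,\qquad
k(t)=-x(0)\int_0^\infty w_-(u)\langle B_tB_{-u}\rangle\,{\rm d}u .
\]
Here $\tilde B$ is an independent copy of $B$, and $\partial_k$ is the derivative in the direction $k$, the gradient of $x(0)$. We have $k(0)=0$ and $|\dot k(t)|\le x(0)\int_t^\infty|\mathcal D_1|$ for $t>0$. Therefore $\|k\|_1\le x(0)\gamma(T)$, where
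\[
\gamma(T)=\int_0^\infty\min(t,T)\,|\mathcal D_1(t)|\,{\rm d}t=o(\sqrt T)
\]
by dominated convergence. With (\ref{eq:lipschitz}), this gives $|\langle\Phi(B)\rangle_\mu-\langle\Phi(B)\rangle|\le C\theta\gamma(T)$. Collecting the errors, we find
\begin{equation}
\big|\langle f(x)\rangle_\mu-\langle F(B)\rangle\big|\le C\big[\langle G(B)\rangle+\theta\,(1+\epsilon T+\gamma(T))\big].
\label{eq:cauchy}
\end{equation}

The averages $\langle F(B)\rangle$ and $\langle G(B)\rangle$ do not depend on $\epsilon$. We take $\theta=r/\sqrt T$ and let $\epsilon\to0$, then $T\to\infty$, then $r\to\infty$. The second term on the right of (\ref{eq:cauchy}) tends to zero.

For the first term, note that $\sigma^2(t)/t\to\hat{\mathcal D}(0)$. The finite-dimensional laws of $B_{Tu}/\sqrt T$ thus converge to those of a non-degenerate Brownian motion $\beta_u$. For $U=B$, the quantity $I(T)$ is non-negative and exceeds the minimum of $B$ on any unit interval of $[0,T]$. Using the intervals that end at the times $jT/N$, and then letting $N\to\infty$, we get
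\[
\limsup_{T\to\infty}\langle G(B)\rangle\le\big\langle e^{-r\max_{[0,1]}\beta}\big\rangle ,
\]
which vanishes as $r\to\infty$. The upper and lower limits of $\langle f(x)\rangle_\mu$ as $\epsilon\to0$ therefore coincide.

Finally, the bounds on $\langle x^{q/2-1}\rangle_\mu$ and $\langle x^{2q-1}\rangle_\mu$ show that small and large values of $x$ contribute uniformly little to $\langle x^{q-1}\rangle_\mu$. Hence $\langle x^q\rangle/\epsilon$ converges. Its limit is positive by (A), and (D) is proved.

\subsection{Discussion of related models}

Equation (\ref{eq:solution}) makes $mx^m$ the Gibbs weight of the origin in the potential $-V$, at inverse temperature $m$. For an Ohmic spectrum, this potential is logarithmically correlated, and the constant $2\pi$ in (\ref{eq:main}) corresponds to its known freezing temperature \cite{carpentier}. The exponents of the averaged Gibbs weights in such potentials were predicted by Fyodorov \cite{fyodorov}. Wong \cite{wong} proved them in the range that corresponds to $n>m$, up to factors $\epsilon^{o(1)}$, for a covariance that is logarithmic up to a bounded term. Our linear law holds up to constants, also covers $n<m$, and requires only a lower bound on the spectrum. In particular, no additional Gaussian noise can destroy the linear law guaranteed by (B).

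Alexakis and P\'etr\'elis \cite{alexakis} obtained, by asymptotic expansions, the exponents $\min(n,\nu)/\min(m,\nu)$ for a non-Gaussian Markov model with a parameter $\nu$. In that model too, the linear law holds when $\min(n,m)$ exceeds a critical value, although the spectrum vanishes at zero frequency. Result (A) shows that every Gaussian noise has this structure.

The use of the logarithmic derivative of an exponential functional goes back to Molchan's work on the persistence of fractional Brownian motion \cite{molchan}. The related counting of records is used in \cite{aurzada}. Exact persistence asymptotics for this process were recently obtained by M\"onch \cite{moench} for Hurst indices below $1/2$, and by Hashorva and Novikov \cite{hashorva} for all indices. The latter work also relies on conditional means and on the convex comparison (\ref{eq:harge}). These asymptotics concern a hard wall without drift, and their proofs use self-similarity. We have used neither self-similarity nor any regularity of the spectrum in (A), (B) and (C).

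\section{Conclusion}

For a first order bifurcation with Gaussian multiplicative noise, the linear law is governed by a single critical order. This order is zero when the spectrum is much larger than $|\omega|$ at low frequency, infinite when it is much smaller, and equal to $\sqrt{2\pi/K}/\Delta$ for the spectrum $K|\omega|$. Normal scaling is equivalent to the integrability of $\hat{\mathcal D}(\omega)/\omega^2$. The two cases considered in \cite{amp} are thereby proved. Power at zero frequency is sufficient for the linear law, but it is not necessary.

Several questions remain open. We have not treated the borderline $\min(n,m)=n_c$, and (\ref{eq:main}) only brackets $n_c$ when $K_-<K_+$. Below the critical order, we have computed the exponents only when $K_+=0$. The convergence of $\langle x^n\rangle/\epsilon$ is established only for the short-range noises of (D). Finally, the proofs use the explicit solution (\ref{eq:solution}), and they do not cover the oscillator with inertia discussed in \cite{amp,luecke}.

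\end{document}
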